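# Typical and mean growth of the convex hull of a confined Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian motion with diffusion coefficient $D$, reflected inside a smooth convex domain $\Omega$ with positive curvature. In two dimensions, with $\tau=\pi Dt/|\Omega|$, the mean perimeter of its convex hull was predicted to approach that of $\Omega$ at the rate $\tau^{1/4}e^{-2\sqrt{2\tau}}$. We prove that a typical trajectory converges much faster: the missing perimeter and the missing area are both of order $\tau^{-3/4}e^{-3\sqrt\tau}$, up to a random factor of order one. We also prove the prediction for the mean perimeter, compute its amplitude for every such domain, and obtain the mean area. Finally, we determine the late-time law of the maximum, with its exact amplitude, in all dimensions $d\ge2$.

## 1. Introduction and summary of the main results

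### 1.1 Introduction

The convex hull of a Brownian path is a standard model for the home range of an animal. Cauchy's formula relates it to the extreme value statistics of the path, and this has led to exact results in the plane [2] and near a reflecting wall [3].

Closed reflecting domains were studied by De Bruyne, Bénichou, Majumdar and Schehr [1]. They predicted the late-time law of the maximum in a ball, and a stretched exponential convergence of the mean perimeter in $d=2$. Their derivation assumes that reaching a thin cap is equivalent to reaching its boundary window, and that the time needed is exponentially distributed. The amplitude was conjectured for the disk and left unknown for $d>3$ and for other planar domains. The area of the hull was posed as an open problem.

Haas and Mallein [4] later analysed a fragmentation process that models the unvisited arcs of the circle, and connected its asymptotics to this prediction. The hull stopped at the exit from a disk was treated in [5]. The narrow escape asymptotics of [6, 7] have also been made rigorous for general domains [8, 9]. To our knowledge, the typical size of the reflected hull has not been determined, even at leading exponential order.

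This last question is a covering problem. For Brownian motion on closed surfaces, the leading order of the cover time was found in [10], the correction on the torus in [11], tightness on the sphere in [12] and the limit law on the torus in [13] (see [14] for lattice versions). Those theorems do not apply here, since we must cover a reflecting curve and control the uncovered arcs of all sizes together. We do follow their strategy of barriers and truncated second moments, which goes back to Bramson [15]. In place of the angular decoupling of [12, 13], we use an exact independence property given by Knight's theorem.

Throughout, $\Omega\subset\mathbb R^d$, $d\ge 2$, is bounded and convex, with a $C^\infty$ boundary whose principal curvatures $\kappa_i$ are positive. The process $X(t)$ has generator $D\nabla^2$, is reflected normally, and starts at a fixed interior point $z_0$. For a unit vector $\mathbf e$, let $\xi$ be the boundary point with outer normal $\mathbf e$. The fluctuation of the maximum is

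$$\delta(t,\mathbf e)=\xi\cdot\mathbf e-\max_{s\le t}X(s)\cdot\mathbf e.\tag{1}$$

In $d=2$, let $L(t)$ and $A(t)$ be the perimeter and area of the hull, and $\mathcal L$ the perimeter of $\Omega$. Cauchy's formula reads

$$\mathcal L-L(t)=\int_0^{2\pi}\delta(t,\mathbf e_\theta)\,d\theta=\oint_{\partial\Omega}\kappa\,\delta\,ds.\tag{2}$$

### 1.2 Summary of the main results

Let $N(z,y)$ be the Neumann Green function of $-\nabla^2$ with zero mean. In $d=2$ we set

$$\tau=\frac{\pi Dt}{|\Omega|},\qquad H(\xi)=\lim_{z\to\xi}\big[\pi N(z,\xi)+\ln|z-\xi|\big].\tag{3}$$

With curvatures evaluated at $\xi$, and $\omega_d$ the area of the unit sphere in $\mathbb R^d$, define

$$\mathcal A(\mathbf e)=\begin{cases}2\kappa\, e^{2H(\xi)},&d=2,\\[2mm] \dfrac12\left[\dfrac{|\Omega|}{\omega_d}\displaystyle\int_0^\infty\frac{du}{\sqrt{u\prod_{i=1}^{d-1}(u+1/\kappa_i)}}\right]^{2/(d-2)},&d\ge3.\end{cases}\tag{4}$$

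**Exact amplitude of the maximum in $d\ge2$.**

**Theorem 1.** *As $s\to0$, uniformly in $t\ge0$ and $\mathbf e$,*

$$\mathbb P(\delta>s)=(1+o(1))\exp\left(-\frac{2\tau}{\ln(\mathcal A/s)+o(1)}\right),\qquad d=2,\tag{5}$$

$$\mathbb P(\delta>s)=(1+o(1))\exp\left(-(1+o(1))\,Dt\,(s/\mathcal A)^{\frac{d-2}2}\right),\qquad d\ge3.\tag{6}$$

*For $d\ge3$ the missing mean width is self-averaging: $(Dt)^{2/(d-2)}\int\delta\,d\mathbf e$ converges in mean square to $\Gamma(\frac d{d-2})\int\mathcal A\,d\mathbf e$.*

For a ball this proves the laws predicted in [1]. With $\mathrm B$ the beta function, the amplitudes defined there are

$$A_2=2e^{1/4},\qquad A_d=\frac12\left[\frac1d\,\mathrm B\!\left(\frac12,\frac{d-2}2\right)\right]^{2/(d-2)}\quad(d\ge3).\tag{7}$$

For example, $A_3=\pi^2/18$, as in [1], and $A_4=1/4$.

**Mean perimeter and mean area in $d=2$.** Let

$$\Phi(\tau)=\sqrt\pi\,(2\tau)^{1/4}e^{-2\sqrt{2\tau}}.\tag{8}$$

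**Theorem 2.** *As $t\to\infty$,*

$$\mathcal L-\langle L(t)\rangle\sim2\Phi(\tau)\oint\kappa^2e^{2H}ds,\qquad |\Omega|-\langle A(t)\rangle\sim4\Phi(\tau)\oint\kappa\, e^{2H}ds.\tag{9}$$

In a disk of radius $R$, where $\tau=Dt/R^2$, this gives

$$2\pi R-\langle L(t)\rangle\sim4\pi e^{1/4}R\,\Phi(\tau),\qquad \pi R^2-\langle A(t)\rangle\sim8\pi e^{1/4}R^2\,\Phi(\tau).\tag{10}$$

**Typical perimeter and area in $d=2$.** Our main result is the following.

**Theorem 3.** *For every $\eta>0$ there is $K<\infty$ such that, for each sufficiently large $t$, with probability at least $1-\eta$ the three quantities*

$$\tau^{3/4}e^{3\sqrt\tau}\,[\mathcal L-L(t)],\qquad \tau^{3/4}e^{3\sqrt\tau}\,[|\Omega|-A(t)],\qquad \tau^{1/2}e^{2\sqrt\tau}\max_{\mathbf e}\delta(t,\mathbf e)\tag{11}$$

*all lie in $[1/K,K]$.*

Here $\max_{\mathbf e}\delta$ is the Hausdorff distance between the hull and $\Omega$. The means (9) therefore exceed the typical values by a diverging factor of order $\tau e^{(3-2\sqrt2)\sqrt\tau}$.

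A heuristic count explains the two exponents. There are on average about $e^{l-\tau/l}$ unvisited arcs of length $e^{-l}$, and each removes about $e^{-3l}$ from the perimeter. The mean is dominated by $l=\sqrt{\tau/2}$, but a typical trajectory only leaves arcs with $l\gtrsim\sqrt\tau$. This is analogous to freezing for polymers on trees [16].

Section 2 gives a narrow escape estimate valid at all times. Sections 3, 4 and 5 prove Theorems 1, 2 and 3, and Section 6 concludes. Two lemmas are proved in the appendices. From now on $D=1$, and $c,C$ denote positive constants that may change from line to line.

## 2. Narrow escape time

The means (9) involve times of the order of the square of the mean escape time, so convergence in law to an exponential variable is not enough. We obtain the uniform estimate we need from a test function similar to the quasi-modes of [8, 9].

The Neumann heat kernel satisfies [17]

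$$p_t(z,y)\le Ct^{-d/2}e^{-c|z-y|^2/t}\quad(t\le1),\qquad \big|p_t(z,y)-|\Omega|^{-1}\big|\le Ce^{-ct}\quad(t\ge1),\tag{12}$$

and $N=\int_0^\infty(p_t-|\Omega|^{-1})\,dt$.

**Lemma 1.** *Let $\mathcal K\subset\overline\Omega$ be compact and at distance at least $c$ from $z_0$. Let $S(t)$ be the probability that $\mathcal K$ is unvisited at time $t$. Let $\mu$ be a probability measure on $\mathcal K$ whose potential $U=|\Omega|\int N(\cdot,y)\mu(dy)$ is continuous, with $T_-\le U\le T_+\le2T_-$ on $\mathcal K$. If $T_-$ is large enough, then for all $t\ge0$*

$$(1-C/T_-)\,e^{-t/(T_--\epsilon)}\le S(t)\le(1+C/T_-)\,e^{-t/(T_++\epsilon)},\tag{13}$$

*where $\epsilon=C/T_-$ if $d=2$ and $\epsilon=C$ if $d\ge3$.*

*Proof.* For small $\lambda>0$ put

$$U_\lambda=\int_0^\infty e^{\lambda t}\big(|\Omega|\,p_t\mu-1\big)dt,\qquad u=1-\lambda U_\lambda.$$

By (12), we have $u\le1+C\lambda$, $|u(z_0)-1|\le C\lambda$ and $\|1-u\|_{L^1}\le C\lambda$. Moreover,

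$$|U_\lambda-U|\le C\lambda\Big(1+\int_0^1t\,p_t\mu\,dt\Big),$$

which is at most $C\lambda$ in $d=2$ and at most $C\lambda(C+U)$ in general.

The function $u$ is continuous. Off $\mathcal K$ it solves $(\nabla^2+\lambda)u=0$ with the Neumann condition. Hence $e^{\lambda t}u(X(t))$, stopped at the hitting time $T$ of $\mathcal K$, is a martingale.

For $\lambda=1/(T_--\epsilon)$ we have $u\le0$ on $\mathcal K$. Thus $u(z_0)\le(1+C\lambda)e^{\lambda t}S(t)$, which is the lower bound.

For $\lambda=1/(T_++\epsilon)$ we have $u\ge0$ on $\mathcal K$, so $\langle u(X(t));T>t\rangle\le u(z_0)e^{-\lambda t}$. The inequality $1\le u+|1-u|$ and the Markov property at time $t-1$ give

$$S(t)\le(1+C\lambda)e^{-\lambda t}+C\lambda S(t-1),\qquad t\ge1.$$

Iterating yields the upper bound. ∎

## 3. Distribution of the maximum

The event $\delta>s$ means that the cap $\mathcal K_s=\{z\in\overline\Omega:z\cdot\mathbf e\ge\xi\cdot\mathbf e-s\}$ is unvisited. Define $\delta^\partial$ as in (1), but using only the visited points of $\partial\Omega$ (set $\delta^\partial=\operatorname{diam}\Omega$ if there are none). Then $\delta^\partial>s$ means that the window $\mathcal K_s\cap\partial\Omega$ is unvisited. We use a measure carried by the window whose potential is nearly constant on the whole cap. This proves (5) and (6) for $\delta$ and $\delta^\partial$ at once.

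Near $\xi$, the boundary is a graph $\frac12\sum\kappa_iy_i^2+O(|y|^3)$ over the tangent plane. After dividing lengths by $\sqrt s$, the cap has thickness $\sqrt s$. Its projection lies between $(1-C\sqrt s)E$ and $(1+C\sqrt s)E$, where $E=\{\sum\kappa_iy_i^2\le2\}$.

The equilibrium measure $\nu$ of the flat ellipsoid $E$ has density proportional to $(2-\sum\kappa_iy_i^2)^{-1/2}$. Let $\mu$ be $\nu$ scaled by $(1-C\sqrt s)\sqrt s$ and lifted to $\partial\Omega$.

A ball of radius $\rho$ has $\nu$-mass at most $C\rho^{d-3/2}$. So, in rescaled units, the sources within distance $\rho$ of a point contribute $O(\rho^{1/2}|\ln\rho|)$ to the free-space potential, uniformly in $s$. Beyond distance $\rho$ the kernel is uniformly continuous. The rescaled free-space potential of $\mu$ is therefore continuous. It converges, uniformly on the cap and in $\mathbf e$, to the constant value that the potential of $\nu$ takes on $E$.

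### 3.1 Planar domains ($d=2$)

Let $\varphi$ map $\Omega$ conformally onto the unit disk, with $\varphi(z_0)=0$. It extends to a smooth diffeomorphism of the closures. Let $W$ be a smooth solution of $\nabla^2W=\pi/|\Omega|$ with $\partial_nW=|\varphi'|/2$. For $y\in\partial\Omega$,

$$\pi N(z,y)=-\ln|\varphi(z)-\varphi(y)|+W(z)+c(y),\tag{14}$$

where the continuous function $c(y)$ makes the mean vanish. Thus $\pi N(z,y)+\ln|z-y|$ is jointly continuous.

A segment of half-length $\sqrt{2s/\kappa}$ has logarithmic capacity $\frac12\sqrt{2s/\kappa}$. Hence, on $\mathcal K_s$,

$$U=\frac{|\Omega|}{\pi}\Big[\tfrac12\ln\frac{2\kappa}s+H(\xi)+o(1)\Big]=\frac{|\Omega|}{2\pi}\big[\ln(\mathcal A/s)+o(1)\big],$$

and Lemma 1 gives (5). In the unit disk, $\pi N(z,y)=-\ln|z-y|+|z|^2/4-1/8$, so $H=1/8$ and $A_2=2e^{1/4}$.

### 3.2 Higher dimensions ($d\ge3$)

Let $G(z)=|z|^{2-d}/[(d-2)\omega_d]$ and $y\in\partial\Omega$. The function $N(\cdot,y)-2G(\cdot-y)$ has constant Laplacian and normal derivative $O(|z-y|^{2-d})$. By Green's representation and the bound $|N(z,z')|\le C|z-z'|^{2-d}$, it is $O(|z-y|^{3-d}(1+|\ln|z-y||))$. So $N=2G\,(1+o(1))$ uniformly as $z\to y$.

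The equilibrium potential of an ellipsoid with unit charge and semi-axes $a_1,\dots,a_d$ is [18]

$$\frac1{2\omega_d}\int_0^\infty\prod_{i=1}^d(u+a_i^2)^{-1/2}\,du.$$

Taking $a_i^2=2s/\kappa_i$ for $i<d$ and $a_d=0$ gives $U=(\mathcal A/s)^{(d-2)/2}(1+o(1))$ on $\mathcal K_s$. Lemma 1 yields (6).

Now take caps in two distinct directions, with measures $\mu,\mu'$ and comparable potentials $T,T'$. The measure $(T'\mu+T\mu')/(T+T')$ has potential $(1/T+1/T')^{-1}(1+o(1))$ on their union, since the cross terms are bounded. By Lemma 1, the two variables $t^{2/(d-2)}\delta$ are asymptotically independent.

By (6), all their moments are bounded uniformly in $t$ and $\mathbf e$, and their means tend to $\Gamma(\frac d{d-2})\mathcal A$. Dominated convergence shows that the variance of $t^{2/(d-2)}\int\delta\,d\mathbf e$ tends to zero. This proves Theorem 1. ∎

## 4. Application to the mean convex hull in two dimensions

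### 4.1 Mean perimeter

We integrate (5) over $s$. Given $\eta>0$, there is $s_0$ such that for $s<s_0$ the errors amount at most to a factor $1\pm\eta$ and a change of $\mathcal A$ into $\mathcal Ae^{\pm\eta}$. The range $s>s_0$ contributes $O(e^{-ct})$. With $s=\mathcal Ae^{-2l}$,

$$\int_0^{\mathcal A}e^{-2\tau/\ln(\mathcal A/s)}ds=2\mathcal A\int_0^\infty e^{-2l-\tau/l}dl=2\mathcal A\sqrt{2\tau}\,K_1(2\sqrt{2\tau})\sim\mathcal A\,\Phi(\tau),\tag{15}$$

where $K_1$ is the modified Bessel function. Hence $\langle\delta\rangle\sim\langle\delta^\partial\rangle\sim\mathcal A\Phi$ uniformly in $\mathbf e$, and (2) gives the first half of (9).

### 4.2 Mean area

We adopt the viewpoint of [4] and consider the *gaps*, that is, the maximal unvisited arcs of $\partial\Omega$. Let $L^\partial$ and $A^\partial$ be the perimeter and area of the hull of the visited boundary points.

At arclength $s$ inside a gap of length $g$, we have $\delta^\partial=\frac\kappa2\min(s,g-s)^2(1+O(g))$. Therefore

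$$\int_{\rm gap}\delta^\partial ds=\frac{\kappa g^3}{24}(1+O(g)),\qquad\text{area between gap and chord}=\frac{\kappa g^3}{12}(1+O(g)).\tag{16}$$

A gap longer than a fixed $\eta$ contains one of finitely many fixed windows, so it exists with probability $O(e^{-ct})$. It follows that

$$|\Omega|-\langle A^\partial\rangle\sim2\oint\langle\delta^\partial\rangle\, ds\sim2\Phi\oint\mathcal A\,ds,\qquad\Big\langle\sum g^3\Big\rangle=O(\Phi).$$

It remains to compare $A$ with $A^\partial$. Suppose all gaps are short, and that the true hull rises to height $y$ above a chord of length $\bar g$. There it gains an area at most $gy$, and a perimeter at least $\sqrt{\bar g^2+4y^2}-\bar g\ge cy^2/g$. By the Cauchy–Schwarz inequality,

$$\langle A-A^\partial\rangle\le C\Big\langle\sum g^3\Big\rangle^{1/2}\langle L-L^\partial\rangle^{1/2}+O(e^{-ct}).$$

Since $\langle\delta\rangle\sim\langle\delta^\partial\rangle$, we have $\langle L-L^\partial\rangle=o(\Phi)$. The right-hand side is thus $o(\Phi)$, which proves Theorem 2. ∎

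## 5. Typical convex hull in two dimensions

### 5.1 Local time profiles

Write $w=\varphi(z)$. For $x$ on the unit circle, define the depth of $z$ towards $x$ by

$$r_x=\ln\frac{|w+x|}{2|w-x|}.\tag{17}$$

Then $r_x\le0$ when $|w|\le1/3$, and for $l\ge0$

$$\{|w-x|\le e^{-l}/2\}\subset\{r_x>l\}\subset\{|w-x|<e^{-l}\}.\tag{18}$$

The function $r_x$ is the real part of a conformal map of $\Omega$ onto a horizontal strip. By conformal invariance [19], after a time change $r_x(X)$ is a linear Brownian motion started at $-\ln2$. The imaginary part is an independent Brownian motion reflected at the sides of the strip.

Let $\ell_x(l,t)$ be the local time of $r_x(X)$ at level $l$, normalised by

$$\int F(l)\,\ell_x(l,t)\,dl=\int_0^tF(r_x)\,|\nabla r_x|^2(X(s))\,ds.\tag{19}$$

With this normalisation, $(r_x-l)_+-\ell_x(l,t)$ is a local martingale. For $k\ge0$, define the *profile* above level $k$ at clock value $v$ by

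$$Y_x^{k,v}(j)=\ell_x\big(k+j,\sigma\big),\qquad\sigma=\inf\{t:\ell_x(k,t)>v\},\qquad j\ge0.$$

At any stopping time at which $r_x\le k$, the local times above $k$ form the profile $Y_x^{k,v}$, with $v$ the current local time at $k$. We use three properties. The classical theorems invoked are in [20].

**(P1) Law of a profile.** By the second Ray–Knight theorem, $Y$ solves $dY=\sqrt{2Y}\,dB$ with $Y(0)=v$. Excursions reaching level $k+j$ arrive at rate $1/j$ in $v$, so $\mathbb P(Y(j)=0)=e^{-v/j}$. From $\langle e^{-\theta Y(j)}\rangle=e^{-v\theta/(1+\theta j)}$ and Doob's inequality,

$$\mathbb P\big(\min_{[0,j]}\sqrt Y\le\sqrt v-b\big)\le e^{-b^2/j},\qquad\mathbb P\big(\max_{[0,j]}\sqrt Y\ge\sqrt v+b\big)\le e^{-b^2/j}.\tag{20}$$

**(P2) Independence.** Take finitely many disjoint regions $\{k<r_x<k'\}$, with $0\le k<k'\le\infty$ and possibly different centres $x$. Then the corresponding families $(Y_x^{k,v}(j))_{v\ge0,\,j\le k'-k}$ are independent.

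Indeed, the martingales $\int\mathbf 1_{\{k<r_x<k'\}}dr_x$ have zero mutual brackets and infinite total quadratic variations. By Knight's theorem, their time changes are independent Brownian motions. By Tanaka's formula, $r_x$ clipped to $[k,k']$ is the Skorokhod reflection of the corresponding martingale. Each family is therefore a function of its own Brownian motion.

**(P3) Random clock values.** Let $\mathcal B(v)$ be a closed increasing condition on the profile. Let $\mathcal C(v)$ be an event that decreases with $v$ and is unaffected by excursions not reaching level $k+l$. Then

$$\mathbb P\big(\mathcal B(v)\cap\mathcal C(v)\text{ for some }v\in[v_0,v_1]\big)\le e^{(v_1-v_0)/l}\,\mathbb P\big(\mathcal B(v_1)\cap\mathcal C(v_1)\big).\tag{21}$$

To see this, stop at the first $v\ge v_0$ at which $\mathcal B$ holds. On the event on the left, $\mathcal C$ also holds then. By the strong Markov property, with probability at least $e^{-(v_1-v_0)/l}$ no further excursion reaches $k+l$ up to $v_1$.

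### 5.2 Continuity and barrier estimates

Let $\mathcal D$ be the set of all $2^m$-th roots of unity, $m\ge1$. Let $\mathcal D(\rho)$ be the coarsest of these grids with spacing at most $\rho$. The next two lemmas are proved in Appendices A and B.

**Lemma 2.** *For $x\in\mathcal D$, let $x_l$ be $x$ rounded down to $\mathcal D(e^{-l}(l+2)^{-8})$. For every $\eta>0$ there is $a$ such that, for each $t\ge1$, with probability at least $1-\eta$,*

$$|\ell_x(0,t)-\tau|\le a\sqrt\tau,\qquad|\ell_x(l,t)-\ell_{x_l}(l,t)|\le a\sqrt\tau$$

*for all $x\in\mathcal D$ and all integers $0\le l\le t$.*

**Lemma 3.** *For a profile $Y$ and real numbers $n\ge4$, $\gamma\ge\frac12$, put*

$$h(j)=\sqrt{Y(j)}-\gamma(n-j),\qquad f_n(j)=\min(j,n-j)^{1/10}.$$

*Assume $h(0)=0$ in (i)–(iii), and $\gamma\le1$ in (ii)–(iv).*

*(i) For $b,J\ge1$,*
$$\mathbb P\Big(\max_{[j,j+1]}h\ge-b-f_n(j)\text{ for all integers }0\le j\le n-J\ \Big|\ Y(n)=0\Big)\le C\,\frac{b^3+J}n.$$

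*(ii) $\mathbb P(h\ge-1\text{ on }[0,n],\ Y(n)=0)\ge c\,e^{-\gamma^2n}/n$.*

*(iii) For $0\le j\le n-4$ and $i\ge0$,*
$$\mathbb P(h\ge-1\text{ on }[0,j],\ h(j)<i)\le C\Big(\frac n{n-j}\Big)^{1/2}\frac{(i+1)^2}{(j+1)^{3/2}}\,e^{-\gamma^2j+2\gamma i}.$$

*(iv) For real $q$, the probability that for some clock value $v$ the profile satisfies $h(0)\ge q$, $h\ge-1$ on $[0,n]$ and $Y(n)=0$ is at most $C(1+q_+)^3e^{-\gamma^2n-2\gamma q}/n$.*

From now on $n$ is a large integer and

$$\gamma=\gamma_n=\sqrt{1-\frac{\ln n}n},\qquad\text{so that}\quad e^{-\gamma^2n}=ne^{-n},\quad e^{(1-\gamma^2)j}\le e\,j\quad(1\le j\le n).\tag{22}$$

The last inequality follows from the convexity of $(j/n)\ln n-\ln j$ in $j$. The depth that corresponds to time $t$ is

$$n_t=\Big\lfloor\sqrt\tau+\tfrac14\ln\tau\Big\rfloor,\qquad\gamma_{n_t}n_t=\sqrt\tau+O(1).\tag{23}$$

Theorem 3 states that the missing perimeter and area are of order $e^{-3n_t}$, and that $\max\delta$ is of order $e^{-2n_t}$.

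### 5.3 Lower bound

Fix an integer $k\ge1$. The constants below do not depend on it. For $x\in\mathcal D(e^{-n-k})$, consider the profile $Y_x^{k,(\gamma n)^2}$ and its height function $h_x$, as in Lemma 3. Let $E_x$ be the event that

- $Y(n)=0$ and $h_x\ge-1$ on $[0,n]$;
- $h_x(j+3)\ge\frac23h_x(j)-K_0$ for all integers $0\le j\le n-7$.

Let $Z=\sum_x\mathbf 1_{E_x}$. We use the weights $\alpha_j=\big[\frac n{(j+1)(n-j)}\big]^{3/2}$, which satisfy $\sum_{j<n}\alpha_j\le C$.

*First moment.* By Lemma 3(ii) and (22), the first condition has probability at least $ce^{-n}$. Suppose that it holds and that the second fails at $j$. Choose integers $i\ge0$ and $q\ge-1$ with $h_x(j)\in[i-1,i)$ and $h_x(j+3)\in[q,q+1)$. Then $p=i-q>K_0+i/3$, and $\sqrt Y$ drops by at least $p-1$ between $j$ and $j+3$.

Apply Lemma 3(iii) on $[0,j]$, (20) on $[j,j+3]$, and Lemma 3(iv) on $[j+3,n]$. By the Markov property, the total probability of such failures is at most

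$$Ce^{-n}\sum_j\alpha_j\sum_{p>K_0}p^6e^{2p-(p-1)^2/3}.$$

Fixing $K_0$ large, we obtain $\mathbb P(E_x)\ge ce^{-n}$.

*Second moment.* Let $e^{-m-1}<|x-y|\le e^{-m}$ with $m$ an integer. If $m+2\le k$, then $E_x$ and $E_y$ are independent by (18) and (P2). Otherwise put $j=(m-1-k)_+$. For given $x$, at most $Ce^{n-j}$ points $y$ have this value of $j$. The points with $j>n-7$, together with $y=x$, contribute at most $C\,\mathbb P(E_x)$ to $\sum_y\mathbb P(E_x\cap E_y)$.

For $j\le n-7$, (18) shows that the three regions

$$\{k<r_x<k+j\},\qquad\{r_x>k+j+3\},\qquad\{r_y>k+j+3\}$$

are disjoint. At the cost of a factor 2, assume $h_x(j)\le h_y(j)$, and let $h_x(j)\in[i-1,i)$. On $E_x\cap E_y$, both $h_x(j+3)$ and $h_y(j+3)$ are then at least $q=\frac23(i-1)-K_0$.

So the event of Lemma 3(iii) occurs in the first region. The event of Lemma 3(iv), with length $n-j-3$, occurs in each of the other two. These three events are independent by (P2), and therefore

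$$\mathbb P(E_x\cap E_y)\le C\alpha_je^{-n}\,\frac{e^{-\gamma^2(n-j)}}{n-j}\sum_{i\ge0}(i+1)^8e^{2\gamma i-8\gamma i/3}\le C\alpha_je^{-n}e^{-(n-j)},$$

where the last step uses (22). Summing over $y$ and then $x$ gives

$$\langle Z\rangle\ge ce^k,\qquad\operatorname{Var}Z\le C\langle Z\rangle.\tag{24}$$

*Return to real time.* Take $n=n_t+2k$. By Lemma 2 and (23), there is $a$ such that, with probability at least $1-\eta$,

$$\ell_x(0,t)\le v_+:=(\gamma_{n_t}n_t+a)^2\quad\text{for all }x\in\mathcal D.$$

Call $x$ *bad* if $Y_x^{0,v_+}(k)>(\gamma n)^2$. Since $\gamma n=\gamma_{n_t}n_t+2k+o(1)$, (20) bounds the probability of this by $e^{-k}$ when $k\ge a+1$. Being bad is independent of $E_x$ by (P2).

By Markov's inequality, fewer than $\langle Z\rangle/2$ bad points satisfy $E_x$, except with probability $2e^{-k}$. By (24), $Z\ge\langle Z\rangle/2$ except with probability $Ce^{-k}$. So, with probability at least $1-\eta-Ce^{-k}$, some $x$ satisfies both $E_x$ and $\ell_x(k,t)\le(\gamma n)^2$. For this $x$, the region $\{r_x>n_t+3k\}$ is unvisited at time $t$.

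By (18), that region contains all points of $\overline\Omega$ within distance $\rho=ce^{-n_t-3k}$ of a boundary point. Since the curvature is positive, it contains the caps of depth $c\rho^2$ for an interval of directions of length $c\rho$. Hence $\max\delta\ge c\rho^2$, the missing area is at least $c\rho^3$, and by (2) so is the missing perimeter. Taking $k$ large proves the lower bounds in Theorem 3.

### 5.4 Upper bound

Now let $n=n_t$ and $t_-=t-\sqrt t$. Let $t'$ be the first time after $t_-$ at which $|w|\le1/3$. Then $\mathbb P(t'>t)\to0$, and since the hull grows it suffices to work at time $t'$.

Put $v_\pm=(\gamma n\pm a)^2$ and apply Lemma 2 at times $t_-$ and $t$. For $a$ large, with probability at least $1-3\eta$, we have $t'\le t$ and

$$v_-<\ell_x(0,t_-)\le\ell_x(0,t')\le v_+,\qquad|\ell_x(j,t_-)-\ell_{x_j}(j,t_-)|\le an\tag{25}$$

for all $x\in\mathcal D$ and all integers $0\le j\le n$. We work on this event. The local times $\ell_x(\cdot,t')$ then form a profile $Y_x^{0,v}$ with $v\in[v_-,v_+]$. Each use of (21) below has $l\ge n/2$ and costs a factor at most $e^{8a}$, which we absorb into $C$.

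For $b\ge10a$, define the barrier $\beta(j)=\gamma(n-j)-b-f_n(j)$ and the increasing condition

$$\mathcal B_l:\qquad\max_{[j,j+1]}\sqrt Y\ge\beta(j)\quad\text{for all integers }0\le j<l.$$

For $Y(0)=v_+$, $l\le n$ and real $p\ge1$, we have

$$\mathbb P\big(\mathcal B_l,\ Y(n+p)=0\big)\le Ce^{-n+p}\big[(b+p)^3+n-l\big].\tag{26}$$

Indeed, $\mathbb P(Y(n+p)=0)\le ne^{-n+p}$. On $[0,n]$, the line from $(0,\sqrt{v_+})$ to $(n+p,0)$ exceeds $\gamma(n-j)$ by at most $a+p$. If $p\le n/2$, Lemma 3(i) with length $n+p$ gives (26). If $p>n/2$, it suffices to bound the conditional probability by $1\le2p/n$.

We first show that, for large $b$, all the profiles satisfy $\mathcal B_n$ with high probability.

*Levels $j<n/2$.* By (20) and (22), the probability that

$$\sqrt{Y_y^{0,v_-}(j)}<\gamma(n-j)-a-b/2-f_n(j)$$

for some integer $j<n/2$ and some $y\in\mathcal D(e^{-j}(j+2)^{-8})$ is at most

$$C\sum_j(j+2)^9e^{-\gamma b-2\gamma f_n(j)}\le Ce^{-b/2}.$$

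Outside this event all these square roots exceed $n/4$. By (25), passing from $x_j$ to $x$ then costs at most $4a$. Thus $\sqrt{\ell_x(j,t')}\ge\beta(j)$ for all $x\in\mathcal D$ and $j<n/2$.

*Levels $n/2\le l<n$.* Suppose that for some such integer $l$ with $\beta(l)>0$, and some $x\in\mathcal D$,

$$\int_l^{l+1}\ell_x(s,t')\,ds<\beta(l)^2.\tag{27}$$

Take the smallest such $l$. Then the profiles of all points of $\mathcal D$ satisfy $\mathcal B_l$.

Let $y\in\mathcal D(ce^{-l}/(n-l))$ be nearest to $x$. On $\{l\le r_y\le l+1\}$ we have $|r_x-r_y|\le\epsilon$ and $|\nabla r_x|^2\ge(1-\epsilon)|\nabla r_y|^2$, with $\epsilon=Ce^l|x-y|$. By (19), the left side of (27) is at least $(1-3\epsilon)\min_{[l,l+1]}\ell_y(\cdot,t')$. Since $\beta(l)\le n-l$, a small enough $c$ ensures that the profile of $y$ obeys

$$\min_{[l,l+1]}\sqrt Y\le\beta(l)+1.\tag{28}$$

By (21), we may estimate the probability of $\mathcal B_l$ and (28) at $v=v_+$. Given these two events, the strong Markov property of $Y$ shows that $Y(n+1)=0$ with probability at least

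$$e^{-(\beta(l)+1)^2/(n-l)}\ge e^{-\gamma(\beta(l)+1)}.$$

By (26) with $p=1$, their probability is therefore at most $Ce^{-l-\gamma(b+f_n(l))}(b^3+n-l)$. We sum over the at most $C(n-l)e^l$ points $y$ and over $m=n-l$. This bounds the probability that (27) ever occurs by

$$Ce^{-b/2}\sum_{m\ge1}m(b^3+m)e^{-m^{1/10}/2}\le Cb^3e^{-b/2}.$$

Fix $b$ large. We obtain an event $\mathcal G$ of probability at least $1-4\eta$ on which $t'\le t$, (25) holds, and every profile satisfies $\mathcal B_n$.

*Counting the gaps.* Let $I_x(l)=\partial\Omega\cap\{r_x\ge l\}$. There is $c_0\in(0,1)$ such that, at any fixed clock value,

$$\mathbb P\big(I_x(l)\text{ unvisited}\ \big|\ Y|_{[0,l]}\big)\le e^{-c_0Y(l)}=\mathbb P\big(Y(l+1/c_0)=0\ \big|\ Y|_{[0,l]}\big).\tag{29}$$

To prove this, work in the strip and cut out of the radial path its successive descents from $l+1$ to $l$. They are i.i.d. and independent of the remaining radial path. The remaining path determines $Y|_{[0,l]}$ and the number of descents, which given $Y|_{[0,l]}$ is Poisson with mean $Y(l)$. During each descent, the independent transverse motion touches a side of the strip with conditional probability at least $c_0$, whatever its starting point. Averaging over the Poisson number gives (29).

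For an integer $p\ge0$, let $Z_p$ count the points $x\in\mathcal D(e^{-n-p})$ for which $I_x(n+p)$ is unvisited at time $t'$. Applying (21), (29) and (26) in turn gives

$$\langle Z_p;\mathcal G\rangle\le C(1+p)^3e^{2p}.$$

By (18), a gap of length $g\ge Ce^{-n-p}$ contains at least $\max(1,cge^{n+p})$ of these arcs. Sorting the gaps by length, we find

$$\sum_{\rm gaps}g^3\le Ce^{-3n}\Big(Z_0^3+\sum_{p\ge1}e^{-3p}Z_p\Big).$$

On $\mathcal G$, both $Z_0$ and the series have bounded expectation. By Markov's inequality, there is $K$ such that $\sum g^3\le Ke^{-3n}$ with probability at least $1-5\eta$.

Finally, by (2) and (16), the missing perimeter and area are at most $C\sum g^3$, and $\max\delta\le C\max g^2$. This completes the proof of Theorem 3. ∎

## 6. Summary and outlook

We have shown that the perimeter and area missing from the hull of a confined planar Brownian motion are typically of order $\tau^{-3/4}e^{-3\sqrt\tau}$. Their means are of the much larger order $\tau^{1/4}e^{-2\sqrt{2\tau}}$ and are carried by rare trajectories. In $d\ge3$, by contrast, the missing mean width is self-averaging. We have also proved the predictions of [1] for the ball and determined the amplitudes left open there.

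Theorem 3 gives tightness but not a limit law for the variables (11). The methods of [13, 14] may help to identify one. It would also be interesting to treat the missing volume in $d\ge3$, and boundaries with corners or flat pieces.

## Appendix A. Continuity of the local times

We prove Lemma 2. With $W$ as in (14), set

$$F_x=\ln\max\big(\tfrac12e^{-l}|w+x|,\,|w-x|\big)-W=(r_x-l)_++\ln|w-x|-W.$$

The Itô and Tanaka formulas give

$$\ell_x(l,t)-\tau=F_x(X(t))-F_x(z_0)-\sqrt2\int_0^t\nabla F_x\cdot dB.\tag{A.1}$$

Let $x,y$ be neighbours in a dyadic grid of spacing $\epsilon e^{-l}$, with $\epsilon\le(l+2)^{-8}$. Then $|F_x-F_y|\le C\epsilon$. Put $V=|\nabla F_x-\nabla F_y|^2$.

The sets $\{r_x>l\}$ and $\{r_y>l\}$ differ on an area at most $C\epsilon e^{-2l}$, where $V\le Ce^{2l}$. Elsewhere, $\sqrt V\le C\epsilon e^{-l}(e^{-l}+|w-x|)^{-2}$. Hence $\|V\|_1\le C\epsilon$ and $\|V\|_\infty\le Ce^{2l}$. By (12), for any starting point and $l\le t$,

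$$\Big\langle\int_0^tV(X(s))\,ds\Big\rangle\le C\int_0^t\min\big(e^{2l},\epsilon(1+1/s)\big)ds\le C\sqrt\epsilon\,t=:m.$$

By the Markov property, the $p$-th moment of $\int_0^tV$ is at most $p!\,m^p$ (Khasminskii's lemma). So $\mathbb P(\int_0^tV>bm)\le2e^{-b/2}$. The exponential inequality for continuous martingales, applied to (A.1), now gives for $b\ge1$

$$\mathbb P\big(|\ell_x(l,t)-\ell_y(l,t)|>Cb\,\epsilon^{1/4}\sqrt t\big)\le Ce^{-cb}.$$

Take $b=K(l+1+\ln(1/\epsilon))$. Each grid has at most $Ce^l/\epsilon$ pairs of neighbours, so the sum of these probabilities over all $l$, grids and pairs tends to zero as $K\to\infty$.

Any $x\in\mathcal D$ is joined to $x_l$ by at most one pair from each finer grid. Along this chain, $\sum\epsilon^{1/4}(l+1+\ln(1/\epsilon))\le C$. This proves the second bound of Lemma 2.

For the first bound, apply Chebyshev's inequality to (A.1) with $l=0$ at the finitely many points $x_0$, using that $\nabla F_{x_0}$ is bounded. Then use the second bound. ∎

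## Appendix B. Barrier estimates

We prove Lemma 3. Conditioning on $Y(n)=0$ is the Doob transform by $e^{-Y/(n-j)}$, which adds the drift $-2Y/(n-j)$. By Itô's formula, the conditioned process can be written as

$$Y(j)=(1-j/n)^2\,\widetilde Y\Big(\frac{jn}{n-j}\Big),\tag{B.1}$$

where $\widetilde Y$ is an unconditioned profile with the same initial value. Before it vanishes, the square root $\varrho$ of an unconditioned profile solves

$$d\varrho=2^{-1/2}dB-\frac{dj}{4\varrho}.\tag{B.2}$$

**(i)** The drift in (B.2) is negative. By (B.1), until $Y$ vanishes, $h$ therefore lies below a Brownian bridge from $0$ to $0$ on $[0,n]$ with variance parameter $1/2$.

If $Y(j)=0$ and $n-j\ge10b$, then $\max_{[j,j+1]}h\le-(n-j-1)/2<-b-f_n(j)$. So, on the event in (i), the bridge itself satisfies the constraints for all $j\le n-J'$, where $J'=J+10b+2$.

We decompose at the minimum of the bridge, a standard device for curved barriers. Let the minimum be $-m$, attained at time $s$, and put $s_*=\min(s,n-s)$. We use three classical facts [20, 21]:

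- $s$ is uniform on $[0,n]$;
- the density of $(s,m)$ is at most $Cm^2/(n\,s_*^{3/2})$;
- given $(s,m)$, the two pieces seen from the minimum are three-dimensional Bessel bridges from $0$ to $m$.

The case $s\notin[2,n-J']$ has probability at most $(J'+2)/n$. Otherwise, write each Bessel bridge as the norm of a three-dimensional Brownian bridge. Within distance 1 of $s$, the path then rises above its minimum by at most $m/2+G$, where $G$ has a Gaussian tail uniformly in $s$ and $m$. The constraint at $j=\lfloor s\rfloor$ forces $G\ge m/2-b-f_n(j)$. Integrating over $m$ and $s$ bounds the probability of this case by

$$\frac Cn\int_2^\infty(b+s^{1/10})^3s^{-3/2}ds\le\frac{Cb^3}n.$$

**(ii)** Let $v=(\gamma n)^2$. By (B.1), it suffices that $\widetilde Y\ge(\sqrt v-1)^2$ up to time $n^2\le4v$. The martingale $\widetilde Y$ reaches $4v$ before $(\sqrt v-1)^2$ with probability at least $c/n$. From $4v$, it stays above $v$ for a time $4v$ with probability at least $1-e^{-1/4}$, by (20). Multiplying by $\mathbb P(Y(n)=0)=e^{-\gamma^2n}$ gives (ii).

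**(iii)** On the event considered, $\varrho=\sqrt Y$ stays positive and $\varrho(j)\ge(n-j)/4$. By Girsanov's theorem, the law of (B.2) has density

$$\Big(\frac{\varrho(0)}{\varrho(j)}\Big)^{1/2}\exp\Big(-\frac3{16}\int_0^j\varrho^{-2}\Big)\le2\Big(\frac n{n-j}\Big)^{1/2}$$

with respect to the driftless motion. Removing the drift $\gamma$ of $h$ gives a further factor $e^{2\gamma h(j)-\gamma^2j}\le e^{2\gamma i-\gamma^2j}$. By the reflection principle, the driftless motion stays above $-1$ and ends below $i$ with probability at most $C(i+1)^2(j+1)^{-3/2}$.

**(iv)** We may assume $q\ge-1$. Split the clock values into windows $\sqrt v-\gamma n\in[q',q'+1]$, with $q'=q,q+1,\dots$. In each window apply (21) with $l=n$. Then apply (i) with slope $\gamma+(q'+1)/n$, $b=q'+2$ and $J=1$. The window contributes at most

$$Ce^{-(\gamma n+q')^2/n}\,\frac{(q'+2)^3}n\le Ce^{-\gamma^2n-2\gamma q'}\,\frac{(q'+2)^3}n.$$

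Summing over $q'$ gives (iv). ∎
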